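\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\newcommand{\Fbar}{\overline{\FF}_q}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\sfr}{\mathrm{sf}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Factorization statistics and fixed points]{Polynomial factorization statistics and fixed points in configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyde expressed the expected values of polynomial factorization statistics over $\FF_q$ through the symmetric group action on the cohomology of ordered configurations in $\RR^3$. We give a short proof of his theorem by evaluating one finite sum of ordinary Lefschetz numbers in two ways. It uses no generating functions, Lie characters or \'etale cohomology. Carried out in the plane, the same argument proves the squarefree formula of Church, Ellenberg, and Farb.
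\end{abstract}

\maketitle

\section{Introduction}

How does a random monic cubic over $\FF_q$ factor? Among the $q^3$ cubics, $\binom{q+2}{3}$ split completely, $q\cdot\frac{q^2-q}{2}$ have an irreducible quadratic factor, and $\frac{q^3-q}{3}$ are irreducible. This gives the following probabilities.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
degrees of the factors & probability\\
\hline
$[1,1,1]$ & $\frac16\big(1+\frac3q+\frac2{q^2}\big)$\\
$[2,1]$ & $\frac12\big(1-\frac1q+\frac0{q^2}\big)$\\
$[3]$ & $\frac13\big(1+\frac0q-\frac1{q^2}\big)$
\end{tabular}
\end{center}
The factors $\frac16,\frac12,\frac13$ are the proportions of the three cycle types in $S_3$. The columns of coefficients $(1,1,1)$, $(3,-1,0)$ and $(2,0,-1)$ are characters of $S_3$. Hyde \cite{Hyde} discovered that this happens in every degree, and that the characters come from the space $\PConf_d(\RR^3)$ of $d$-tuples of distinct points in $\RR^3$.

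Fix a prime power $q$ and an integer $d\geq 1$, and write $\poly_d(\FF_q)$ for the set of monic polynomials of degree $d$ in $\FF_q[x]$. The \emph{type} of such a polynomial is the partition of $d$ listing the degrees of its irreducible factors, with multiplicity. A \emph{factorization statistic} is a function of the type. Through cycle types it is also a class function on $S_d$.

\begin{thm}[{\cite[Thm.~1.1]{Hyde}}]
\label{thm main}
Write $\psi_d^k$ for the character of $S_d$ on $H^{2k}(\PConf_d(\RR^3),\QQ)$. Every factorization statistic $P$ satisfies
\[
E_d(P):=\frac1{q^d}\sum_{f\in\poly_d(\FF_q)}P(f)=\sum_{k=0}^{d-1}\frac{\langle P,\psi_d^k\rangle}{q^k},
\]
where $\langle P,\psi\rangle:=\frac1{d!}\sum_{\sigma\in S_d}P(\sigma)\psi(\sigma)$.
\end{thm}

Like Hyde, we deduce this from the equivalent statement about one type at a time. For a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$ of $d$, put $z_\lambda:=\prod_j j^{m_j}m_j!$.

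\begin{thm}[{\cite[Thm.~1.2]{Hyde}}]
\label{thm type}
The number $N(\lambda)$ of polynomials of type $\lambda$ in $\poly_d(\FF_q)$ satisfies
\[
z_\lambda N(\lambda)=\sum_{k=0}^{d-1}\psi_d^k(\lambda)\,q^{d-k}.
\]
\end{thm}

Our proof is a double count. Fix $\sigma\in S_d$ of cycle type $\lambda$. Give $d$ points of $\RR^3$ labels $a_1,\ldots,a_d\in\Fbar$ with $a_{\sigma(i)}=a_i^q$, and forbid two points to collide only when their labels agree. Each labeling gives a space on which $\sigma$ acts, and we add up the Lefschetz numbers of $\sigma$ on these spaces. Computed in cohomology, the sum is the right side of Theorem~\ref{thm type}. Computed from fixed points, it is the left side.

\subsection{Related work}
Hyde's proof imports two substantial results. One is the identification of $H^{2k}(\PConf_d(\RR^3),\QQ)$ with a sum of higher Lie representations, by Sundaram and Welker \cite{SW}. The other is a product formula for the cycle index series of those representations \cite{Hanlon}, \cite[Thm.~2.17]{HR}, which he matches with the generating function for $N(\lambda)$. Lehrer \cite{Lehrer} also computed the graded character of this cohomology. Our argument neither quotes nor derives a closed formula for either side of Theorem~\ref{thm type}. It does not even need the number of irreducible polynomials of a given degree.

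The closest earlier proof is that of Petersen and Tosteson \cite{PT}, who also report a related approach by Sawin. They consider the nonseparated scheme of $d$ points on a line with a total order on each set of coincident points, and apply the Grothendieck--Lefschetz formula to its quotient by $S_d$. A weak equivalence with $\PConf_d(\RR^3)$ and an algebraic cell decomposition then identify the \'etale cohomology and the action of Frobenius. The idea of separating equal roots by extra data, so that $S_d$ acts freely, is theirs. We separate them by positions in $\RR^3$ and treat $\Fbar$ as a discrete set, which removes the algebraic geometry.

Our two lemmas are classical, and we prove them to show how little they require. The basis in Lemma~\ref{lem decomp} is due to Arnol'd \cite{Arnold} and Cohen \cite{Cohen}, and the decomposition is the analog for $\RR^3$ of Brieskorn's \cite{Brieskorn}, used equivariantly by Lehrer and Solomon \cite{LS}. Lemma~\ref{lem lefschetz} is the Lefschetz formula for a map of finite order. Cohen and Taylor \cite{CT} and Felder and Veselov \cite{FV} applied it to find ungraded characters of configuration spaces and arrangement complements. Counting points with Frobenius twisted by a permutation is also standard; see \cite{KL}. What we believe to be new is the sum over labelings, which lets the ordinary Lefschetz formula detect the grading and produces the polynomials directly.

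\subsection{Further questions}
Petersen and Tosteson extend Theorem~\ref{thm main} to all Weyl groups, whereas we treat only $S_d$.

\begin{question}
Does the double count give an equally short proof of their formula, uniformly in the Weyl group and the characteristic?
\end{question}

\section{Lefschetz formulas}
\label{sec proof}

Cohomology is singular with rational coefficients. A permutation $\sigma$ acts on $(\RR^3)^d$ by $(\sigma v)_{\sigma(i)}=v_i$, and on cohomology by pullback along $\sigma^{-1}$. For a $\sigma$-stable subspace $Y$ we write $Y^\sigma$ for the fixed set and
\[
L(\sigma,Y):=\sum_i(-1)^i\,\Tr\big(\sigma\mid H^i(Y)\big)
\]
for the Lefschetz number. The Euler characteristic is denoted by $\chi$, with $\chi(\emptyset)=0$.

We use three textbook facts.
\begin{itemize}
\item (Fadell--Neuwirth \cite{FN}.) For $n\geq2$, the map $\PConf_e(\RR^n)\to\PConf_{e-1}(\RR^n)$ forgetting the last point is a fiber bundle.
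\item (Leray--Hirsch \cite[Thm.~4D.1]{Hatcher}.) If finitely many homogeneous classes on the total space of a fiber bundle restrict to a basis of the cohomology of each fiber, then they are a basis of the cohomology of the total space as a module over that of the base.
\item (Hopf \cite[Thm.~22.1]{Munkres}.) The Lefschetz number of a simplicial self-map of a finite complex is the alternating sum of its traces on simplicial chains.
\end{itemize}

\subsection{Partial configuration spaces}
Let $\pi$ and $\tau$ denote set partitions of $\{1,\ldots,d\}$. We write $|\tau|$ for the number of blocks of $\tau$, and $\tau\leq\pi$ if $\tau$ refines $\pi$. Define
\begin{align*}
X_\pi&:=\{v\in(\RR^3)^d: v_i\neq v_j\text{ whenever $i\neq j$ lie in one block of $\pi$}\}\\
&\phantom{:}\cong\prod_{B\in\pi}\PConf_{|B|}(\RR^3).
\end{align*}
Then $\sigma X_\pi=X_{\sigma\pi}$. The partition with one block gives $X:=\PConf_d(\RR^3)$, which lies in every $X_\pi$.

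\begin{lemma}
\label{lem decomp}
There are subspaces $W_\tau\subseteq H^{2(d-|\tau|)}(X)$, with $\sigma W_\tau=W_{\sigma\tau}$ for all $\sigma\in S_d$, such that for every $\pi$ restriction to $X$ is an isomorphism
\[
H^*(X_\pi)\xrightarrow{\ \sim\ }\bigoplus_{\tau\leq\pi}W_\tau.
\]
Moreover $\chi(X_\pi)=\prod_{B\in\pi}|B|!$.
\end{lemma}

\begin{proof}
For $i<j$ in one block of $\pi$, let $\omega_{ij}\in H^2(X_\pi)$ be the pullback of a fixed generator of $H^2(\RR^3\setminus\{0\})$ along $v\mapsto v_j-v_i$. Forgetting $v_d$ makes $X_\pi$ a fiber bundle over the corresponding space for $\{1,\ldots,d-1\}$. The fiber is $\RR^3$ punctured at the points $v_i$ with $i<d$ in the block of $d$. The classes $\omega_{id}$ are dual to small spheres around the punctures, so together with $1$ they restrict to a basis of its cohomology. By Leray--Hirsch and induction on $d$, a basis of $H^*(X_\pi)$ consists of the products
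\begin{equation}
\label{eqn basis}
u_1u_2\cdots u_d,\qquad u_j\in\{1\}\cup\{\omega_{ij}: i<j\text{ in the block of }j\}.
\end{equation}
There are $\prod_B|B|!$ of them, all of even degree. This gives $\chi(X_\pi)$.

Draw such a product as a graph on $\{1,\ldots,d\}$ with an edge $ij$ for each factor $\omega_{ij}$. The graph is a forest, since the largest vertex of a cycle would have two smaller neighbors. If its components form the partition $\tau$, it therefore has $d-|\tau|$ edges. Let $W_\tau\subseteq H^{2(d-|\tau|)}(X)$ be the span of the basis elements of $H^*(X)$ whose components form $\tau$. The basis of $H^*(X_\pi)$ restricts bijectively to the basis elements of $H^*(X)$ with $\tau\leq\pi$, which proves the isomorphism.

A proper refinement of $\tau$ has more blocks than $\tau$, so $W_\tau$ is exactly the image of $H^{2(d-|\tau|)}(X_\tau)$ in $H^*(X)$. Since $\sigma X_\tau=X_{\sigma\tau}$, it follows that $\sigma W_\tau=W_{\sigma\tau}$.
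\end{proof}

The spaces $X_\pi$ are not compact, so we check that the usual fixed point formula applies to them.

\begin{lemma}
\label{lem lefschetz}
If $\sigma\pi=\pi$, then $L(\sigma,X_\pi)=\chi(X_\pi^\sigma)$.
\end{lemma}

\begin{proof}
Triangulate the cube $C=[-1,1]^{3d}$ by the hyperplanes on which two coordinates agree, and subdivide barycentrically. Then $\sigma$ acts simplicially, it fixes pointwise every simplex that it preserves, and $C\setminus X_\pi$ is a full subcomplex. Let $K$ be the subcomplex spanned by the remaining vertices. Scaling deformation retracts $X_\pi$ onto $C\cap X_\pi$, and shrinking the barycentric coordinates of the vertices outside $K$ to zero deformation retracts this onto $K$. Both deformations commute with $\sigma$, so we may replace $X_\pi$ by $K$. The trace of $\sigma$ on the $i$-chains of $K$ is the number of $i$-simplices of $K^\sigma$, and Hopf's formula finishes the proof.
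\end{proof}

\subsection{The double count}

\begin{proof}[Proof of Theorem~\ref{thm type}]
Fix $\sigma\in S_d$ of cycle type $\lambda$, and consider the finite set
\[
R:=\{a\in(\Fbar)^d: a_{\sigma(i)}=a_i^q\text{ for all }i\}.
\]
For $a\in R$, let $\pi(a)$ be the partition in which $i$ and $j$ share a block when $a_i=a_j$. It is $\sigma$-stable, because $a_i=a_j$ if and only if $a_i^q=a_j^q$. Lemma~\ref{lem lefschetz} gives
\begin{equation}
\label{eqn double}
\sum_{a\in R}L(\sigma,X_{\pi(a)})=\sum_{a\in R}\chi\big(X_{\pi(a)}^\sigma\big).
\end{equation}
We evaluate the two sides.

\smallskip
(1) \emph{Cohomology.} The permutation $\sigma$ permutes the summands in Lemma~\ref{lem decomp}, and only those it preserves contribute to its trace. All degrees are even, so
\[
L(\sigma,X_{\pi(a)})=\sum_{\substack{\tau\leq\pi(a)\\ \sigma\tau=\tau}}\Tr(\sigma\mid W_\tau).
\]
Fix a $\sigma$-stable $\tau$. An element $a\in R$ with $\tau\leq\pi(a)$ is the same as a labeling of the blocks $B$ of $\tau$ by elements $a_B\in\Fbar$ with $a_{\sigma B}=a_B^q$. On a $\sigma$-orbit of $r$ blocks, one label can be any element of $\FF_{q^r}$, and it determines the others. So there are $q^{|\tau|}$ such $a$. Since $H^{2k}(X)=\bigoplus_{|\tau|=d-k}W_\tau$, the left side of \eqref{eqn double} is
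\[
\sum_{\sigma\tau=\tau}q^{|\tau|}\,\Tr(\sigma\mid W_\tau)=\sum_{k=0}^{d-1}\psi_d^k(\lambda)\,q^{d-k}.
\]

\smallskip
(2) \emph{Fixed points.} A point $v\in(\RR^3)^d$ is fixed by $\sigma$ exactly when $v_i$ takes a single value $v_c$ on each cycle $c$ of $\sigma$. Thus $X_{\pi(a)}^\sigma$ is empty unless the labels $a_i$ within each cycle are distinct. Call $a$ \emph{primitive} if they are.

For primitive $a$, the labels on a cycle $c$ run once through a Frobenius orbit, so $p_c:=\prod_{i\in c}(x-a_i)$ is an irreducible polynomial over $\FF_q$ of degree $|c|$. Hence
\[
f_a:=\prod_{i=1}^d(x-a_i)=\prod_c p_c
\]
has type $\lambda$. Two different cycles $c,c'$ share a label exactly when $p_c=p_{c'}$, and this is when we must have $v_c\neq v_{c'}$. Writing $f_a=\prod_p p^{e_p}$ with the $p$ distinct monic irreducibles, we obtain from Lemma~\ref{lem decomp}
\begin{equation}
\label{eqn fixed}
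X_{\pi(a)}^\sigma\cong\prod_p\PConf_{e_p}(\RR^3),\qquad \chi\big(X_{\pi(a)}^\sigma\big)=\prod_p e_p!.
\end{equation}

Now let $f=\prod_p p^{e_p}$ be any polynomial of type $\lambda$. To choose a primitive $a$ with $f_a=f$, we first distribute the irreducible factors of $f$ among the cycles, matching degrees to lengths. This can be done in $\prod_j m_j!/\prod_p e_p!$ ways. We then choose a root of $p_c$ to label the least element of each cycle $c$, in $\prod_j j^{m_j}$ ways. So $f$ arises from $z_\lambda/\prod_p e_p!$ primitive labelings, and by \eqref{eqn fixed} these contribute $z_\lambda$ in total. The right side of \eqref{eqn double} is therefore $z_\lambda N(\lambda)$.
\end{proof}

\subsection{Factorization statistics}

\begin{proof}[Proof of Theorem~\ref{thm main}]
There are $d!/z_\lambda$ permutations of cycle type $\lambda$. Theorem~\ref{thm type} thus gives
\[
E_d(P)=\sum_{\lambda\vdash d}\frac{P(\lambda)N(\lambda)}{q^d}
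=\sum_{k=0}^{d-1}\frac1{q^k}\sum_{\lambda\vdash d}\frac{P(\lambda)\psi_d^k(\lambda)}{z_\lambda}
=\sum_{k=0}^{d-1}\frac{\langle P,\psi_d^k\rangle}{q^k}.\qedhere
\]
\end{proof}

Hyde's method also recovers the formula of Church, Ellenberg, and Farb for the set $\poly_d^\sfr(\FF_q)$ of squarefree polynomials in $\poly_d(\FF_q)$. So does the double count.

\begin{thm}[{\cite[Prop.~4.1]{CEF}}]
\label{thm sf}
Write $\phi_d^k$ for the character of $S_d$ on $H^k(\PConf_d(\CC),\QQ)$. Every factorization statistic $P$ satisfies
\[
\sum_{f\in\poly_d^\sfr(\FF_q)}P(f)=\sum_{k=0}^{d-1}(-1)^k\langle P,\phi_d^k\rangle\,q^{d-k}.
\]
\end{thm}

\begin{proof}
Replace $\RR^3$ by $\CC$ throughout. The classes $\omega_{ij}$ now have degree $1$, which has two effects. First, $W_\tau$ lies in degree $d-|\tau|$, so the left side of \eqref{eqn double} becomes $\sum_k(-1)^k\phi_d^k(\lambda)q^{d-k}$. Second, the basis \eqref{eqn basis} gives
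\[
\chi(\PConf_e(\CC))=\prod_{i=0}^{e-1}(1-i),
\]
which is $1$ for $e\leq1$ and $0$ for $e\geq2$. In step (2) a squarefree $f$ still contributes $z_\lambda$, and every other $f$ contributes $0$. So the right side of \eqref{eqn double} is $z_\lambda$ times the number of squarefree polynomials of type $\lambda$. Multiply by $P(\lambda)/z_\lambda$ and sum over $\lambda$.
\end{proof}

This explains the roles of the two spaces. In $\RR^n$, an irreducible factor of multiplicity $e$ is counted with weight $\chi(\PConf_e(\RR^n))/e!$. For $n=3$ the weight is always $1$, while for $n=2$ it vanishes on repeated factors.

\section{Examples}

We follow the double count in two small cases.

\subsection{Irreducible quadratics}
For $d=2$ and $\sigma=(1\,2)$, the labelings are $(\alpha,\alpha^q)$ with $\alpha\in\FF_{q^2}$. If $\alpha\notin\FF_q$, the space is $\RR^6$ and the Lefschetz number is $1$. If $\alpha\in\FF_q$, the space is $\PConf_2(\RR^3)\simeq S^2$ with the antipodal action, and the Lefschetz number is $1-1=0$. In the sum, $H^0$ occurs $q^2$ times with trace $1$, and $H^2$ occurs $q$ times with trace $-1$. The total $q^2-q$ counts each irreducible quadratic $z_{[2]}=2$ times.

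\subsection{A repeated factor}
For $d=4$ and $\sigma=(1\,2)(3\,4)$, the labelings are $(\alpha,\alpha^q,\beta,\beta^q)$ with $\alpha,\beta\in\FF_{q^2}$. They are primitive when $\alpha,\beta\notin\FF_q$. A product of two distinct irreducible quadratics comes from $8$ labelings, each with fixed set $\RR^6$. The square of an irreducible quadratic comes from only $4$, but each has fixed set $\PConf_2(\RR^3)$, of Euler characteristic $2$. Both kinds of polynomial contribute $z_{[2,2]}=8$. With $s=q^2-q$, there are $s(s-2)$ labelings of the first kind and $2s$ of the second, so the sum is
\[
s(s-2)+2\cdot 2s=q^4-2q^3+3q^2-2q.
\]
The traces of $\sigma$ on the cohomology of $\PConf_4(\RR^3)$ in degrees $0,2,4,6$ are therefore $1,-2,3,-2$.

\begin{thebibliography}{99}

\bibitem{Arnold}
V. I. Arnol'd, The cohomology ring of the colored braid group. \emph{Math. Notes} \textbf{5} (1969), 138--140.

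\bibitem{Brieskorn}
E. Brieskorn, Sur les groupes de tresses. \emph{S\'eminaire Bourbaki 1971/72}, Lecture Notes in Math. \textbf{317}, Springer (1973), 21--44.

\bibitem{CEF}
T. Church, J. Ellenberg, and B. Farb, Representation stability in cohomology and asymptotics for families of varieties over finite fields. \emph{Contemp. Math.} \textbf{620} (2014), 1--54.

\bibitem{Cohen}
F. R. Cohen, The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$. In \emph{The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer (1976), 207--351.

\bibitem{CT}
F. R. Cohen and L. R. Taylor, On the representation theory associated to the cohomology of configuration spaces. \emph{Contemp. Math.} \textbf{146} (1993), 91--109.

\bibitem{FN}
E. Fadell and L. Neuwirth, Configuration spaces. \emph{Math. Scand.} \textbf{10} (1962), 111--118.

\bibitem{FV}
G. Felder and A. P. Veselov, Coxeter group actions on the complement of hyperplanes and special involutions. \emph{J. Eur. Math. Soc.} \textbf{7} (2005), 101--116.

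\bibitem{Hanlon}
P. Hanlon, The action of $S_n$ on the components of the Hodge decomposition of Hochschild homology. \emph{Michigan Math. J.} \textbf{37} (1990), 105--124.

\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic topology}. Cambridge University Press (2002).

\bibitem{HR}
P. Hersh and V. Reiner, Representation stability for cohomology of configuration spaces in $\RR^d$. \emph{Int. Math. Res. Not.} \textbf{2017}, no. 5, 1433--1486.

\bibitem{Hyde}
T. Hyde, Polynomial factorization statistics and point configurations in $\RR^3$. \emph{Int. Math. Res. Not.} \textbf{2020}, no. 24, 10154--10179. Theorem numbers refer to the February 2018 preprint, arXiv:1802.00305.

\bibitem{KL}
M. Kisin and G. I. Lehrer, Equivariant Poincar\'e polynomials and counting points over finite fields. \emph{J. Algebra} \textbf{247} (2002), 435--451.

\bibitem{Lehrer}
G. I. Lehrer, Equivariant cohomology of configurations in $\RR^d$. \emph{Algebr. Represent. Theory} \textbf{3} (2000), 377--384.

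\bibitem{LS}
G. I. Lehrer and L. Solomon, On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes. \emph{J. Algebra} \textbf{104} (1986), 410--424.

\bibitem{Munkres}
J. R. Munkres, \emph{Elements of algebraic topology}. Addison-Wesley (1984).

\bibitem{PT}
D. Petersen and P. Tosteson, Factorization statistics and bug-eyed configuration spaces. \emph{Geom. Topol.} \textbf{25} (2021), no. 7, 3691--3723.

\bibitem{SW}
S. Sundaram and V. Welker, Group actions on arrangements of linear subspaces and applications to configuration spaces. \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), no. 4, 1389--1420.

\end{thebibliography}
\end{document}
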